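\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\hk}{\hat{k}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\bPhi}{\bar{\Phi}}
\newcommand{\FDR}{\textnormal{FDR}}
\newcommand{\Unif}{\textnormal{Unif}}
\newcommand{\col}{\textnormal{col}}

\title{Independent Selective $p$-Values from Arbitrary Conditional Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
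To choose a model from an adaptively generated path, we can test each model in turn and pass the $p$-values to a stopping rule such as ForwardStop, which controls the false discovery rate (FDR) when the null $p$-values are independent. \citet{fithian2015} proved independence under the condition that each test sees only the sufficient statistic of the next model. We show how to obtain independence without this condition. Any exact conditional tests, along any path, yield independent $p$-values if we run them in reverse order and resample the data between tests. The law of each $p$-value is preserved from the last false null onward, and this range cannot be extended. When the sufficient statistics are complete, we also obtain a necessary and sufficient condition for independence along the path.

For forward stepwise regression with known noise level $\sigma$, the construction gives a closed-form procedure with finite-sample FDR control. For every design, it stops short of a correct model with probability $O(\sigma)$, which is the optimal worst-case rate. By contrast, there is a five-variable design on which ForwardStop is inconsistent with every $p$-value sequence covered by the earlier theorem. Some correction for dependence is necessary: we show that the worst-case FDR of ForwardStop at level $\alpha$ with $d$ dependent $p$-values is asymptotically $\min(1,\alpha\log d)$, and that the usual truncated Gaussian $p$-values can give an FDR arbitrarily close to one.
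\end{abstract}

\section{Introduction}

Forward stepwise regression, the lasso, and many other algorithms return a nested sequence of models, and the analyst must decide where to stop. Selective inference supplies an exact $p$-value for each model on the path \citep{fithian2014,lee2016,tibshirani2016}. The stopping rules of \citet{gsell2016} and \citet{li2017} turn these $p$-values into a decision, but their error guarantees require the null $p$-values to be independent.

The main theorem of \citet{fithian2015} provides this independence when the $k$th $p$-value is a function of the $k$th model and its sufficient statistic. That condition excludes tests that examine the whole residual, the closed-form tests of \citet{tibshirani2016}, and tests computed from a finite Markov chain started at the data. Our main result, Theorem~\ref{thm:main}, produces independent $p$-values from all of these tests, contains the earlier theorem as a special case, and has a converse. The idea is easiest to see in regression, so we describe that case first.

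\subsection{The Digit Sweep in Forward Stepwise Regression}\label{sec:digit}

Let $Y\sim\cN(\mu,\sigma^2I_n)$ with $\sigma$ known, and let $X\in\R^{n\times p}$ be a fixed design. For an active set $E$ and a column $X_j\notin\col(X_E)$, let $x_{j,E}$ be the residual of $X_j$ on $X_E$, scaled to unit length. Starting from $E_0=\emptyset$, step $k$ of forward stepwise adds the variable $j_k$ with the largest \emph{score} $|x_{j,E_{k-1}}'Y|$, breaking ties by index. The null hypothesis at step $k$ is $\mu\in\col(X_{E_{k-1}})$.

Let $\eta_k=\pm x_{j_k,E_{k-1}}$, with the sign chosen so that $Z_k=\eta_k'Y\geq0$. The vectors $\eta_k$ are orthonormal. We call the sequence of variables and signs the \emph{signed path}. The responses sharing a signed path through step $k$ form a convex set. Thus, if we move $Y$ along $\eta_k$, the signed path through step $k$ is unchanged as long as $Z_k$ stays in an interval, with endpoints $0\leq a<b\leq\infty$. Writing $\bPhi=1-\Phi$, the \emph{saturated-model $p$-value} of \citet{tibshirani2016} is
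\begin{equation}\label{eq:sat}
q_k(Y)=G(Z_k),\qquad G(z)=\frac{\bPhi(z/\sigma)-\bPhi(b/\sigma)}{\bPhi(a/\sigma)-\bPhi(b/\sigma)}.
\end{equation}
These $p$-values are exact, but they are dependent.

Fix an integer $B\geq2$. After running forward stepwise for $d$ steps, the \emph{digit sweep} does the following for $k=d,d-1,\ldots,1$:
\begin{enumerate}
\item Compute $q=q_k(Y)$ from the current value of $Y$.
\item Report $p_k=(\lfloor Bq\rfloor+\xi_k)/B$, where $\xi_k\sim\Unif[0,1]$ is drawn independently.
\item Move $Y$ along $\eta_k$ so that $Z_k$ becomes $\tZ_k=G^{-1}(Bq-\lfloor Bq\rfloor)$.
\end{enumerate}
In words, we spend the leading base-$B$ digit of $q$ on the test and write the remaining digits back into the data. We will see that the null $p$-values are then exactly uniform and independent.

Table~\ref{tab:biv} shows the result for the bivariate example of \citet{fithian2015}, in which a near tie between two strong variables makes the first saturated-model $p$-value large. With $B=20$, step 2 moves $Y_2$ from $2.5$ to about $1.35$, after which step 1 finds $q\approx0.021$.

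\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Step & Saturated & Max-$z$ & Digit sweep, $B=20$ & Digit sweep, $B=100$\\
\hline
1 & 0.30 & 0.007 & $\leq0.05$ & $\leq0.01$\\
2 & 0.009 & 0.009 & $\leq0.05$ & $\leq0.01$\\
\hline
\end{tabular}
\caption{$p$-values for $X=I_2$, $\sigma=1$ and $Y=(2.9,2.5)$. The max-$z$ test of \citet{fithian2015} compares $Z_k$ to its null law given $E_{k-1}$ and $X_{E_{k-1}}'Y$; for general designs it requires sampling.}
\label{tab:biv}
\end{table}

\subsection{Outline}

Section~\ref{sec:setting} gives the general setting and reviews earlier work. Section~\ref{sec:stop} determines how badly ForwardStop can fail when the $p$-values are dependent. Section~\ref{sec:indep} proves the main theorem. In Section~\ref{sec:power} we return to regression and show that the digit sweep has a power guarantee that is unattainable under the earlier condition. Section~\ref{sec:comp} treats computation, including exact independence for Markov chain tests of any length. We close with a discussion.

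\section{Testing Along a Model Path}\label{sec:setting}

We observe $Y\sim F$, and an algorithm returns nested models $M_0(Y)\subseteq\cdots\subseteq M_d(Y)$ from a countable collection. Each model is a set of distributions. Step $k$ tests $H_k:F\in M_{k-1}(Y)$. If $k_0=\min\{k:F\in M_k(Y)\}$, with $\min\emptyset=\infty$, then $H_k$ is true exactly when $k>k_0$. A stopping rule $\hk$ rejects $H_1,\ldots,H_{\hk}$, and has $\FDR=\E[(\hk-k_0)_+/(\hk\vee1)]$.

For a subpath $m=(m_0,\ldots,m_k)$, write
\[
A_m=\{y:M_{0:k}(y)=m\},\qquad F_m=F(\,\cdot\mid A_m),
\]
ignoring subpaths of probability zero. All spaces are standard Borel. Each model $M$ has a sufficient statistic $U(Y;M)$, meaning that one version of the conditional law of $Y$ given $U$ serves for all $F\in M$. By disintegrating this law, the same holds for any statistic that determines $U$. We take $U(\cdot\,;M)$ to be a function of $U(\cdot\,;M')$ when $M\subseteq M'$. With $U_k=U(Y;M_k(Y))$, the $\sigma$-algebras $\sF_k$ generated by $(M_{0:k},U_k)$ are then increasing. Randomized tests are included by appending independent uniform variables to $Y$, which affects neither sufficiency nor completeness.

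\subsection{Conditional Tests and Independence on Nulls}

An \emph{exact selective $p$-value} for step $k$ is uniform given $M_{k-1}$ whenever $H_k$ is true. Such $p$-values are normally built by conditioning. Call $C_k(Y)$ a \emph{conditioning statistic} if it determines $M_{0:k-1}$ and if, for each $m=(m_0,\ldots,m_{k-1})$, the law of $Y$ given $C_k$ under $F_m$ is the same for all $F\in m_{k-1}$. A \emph{conditional test} is a $p$-value $q_k(Y)$ that is uniform under this conditional law.

We may always take $C_k=(M_{0:k-1},U_{k-1})$, and then every test statistic gives a conditional test, after randomizing at atoms. The $p$-value \eqref{eq:sat} is a conditional test in which $C_k$ consists of $Y-Z_k\eta_k$ and the signed path through step $k$.

Following \citet{fithian2015}, we say $p_{1:d}$ is \emph{independent on nulls} if, for all $F$ and $k$, given $k_0=k$ the variables $p_{k+1},\ldots,p_d$ are i.i.d.\ uniform and independent of $p_{1:k}$. We say it is \emph{pathwise independent} if the same holds given $Y\in A_m$, for all $m=(m_0,\ldots,m_k)$ and $F\in m_k$. The second property implies the first, because $\{k_0=k\}$ is a disjoint union of such events.

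\subsection{Related Work}

Call $p_{1:d}$ \emph{adapted} if each $p_k$ is $\sF_k$-measurable. Theorem~4 of \citet{fithian2015} states that exact selective $p$-values are independent on nulls under three hypotheses: the sufficient statistics are complete; $(M_k,U_k)$ determines $M_{0:k}$, which they call the subpath sufficiency principle (SSP); and the $p$-values are adapted. As they explain, the first two hypotheses serve to make $p_k$ uniform given $\sF_{k-1}$, and adaptedness is the substantive restriction. Theirs is the most general result on independence along a model path that we know of. \citet{azais2022} derive the joint law of the least angle regression knots under an irrepresentability condition, and prove FDR control for orthogonal designs. Randomized selection \citep[e.g.,][]{rasines2023} sets aside independent information for testing, but changes the path. Our construction leaves the path as it is.

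\citet{lynch2017} and \citet{grandhi2026} give ordered procedures that are valid under arbitrary dependence, and which decide each hypothesis without looking at later $p$-values. Our Theorem~\ref{thm:logd} concerns ForwardStop itself. It is an analogue of the logarithmic correction of \citet{benjamini2001}, and its proof adapts P\'olya's weighted proof of Carleman's inequality \citep[see][]{hardy1952}.

Several ingredients of the sweep are classical. Successive conditional distribution functions give independent uniforms \citep{rosenblatt1952}, and a backward induction is used to prove that conformal $p$-values are independent \citep{vovk2005}. Splitting a uniform variable into a digit and a remainder is the basic operation of arithmetic coding; \citet{ellis2020} use a related rescaling of small $p$-values. Exact Markov chain tests of a single hypothesis are due to \citet{besag1989}. See \citet{howes2023} for a survey, and \citet{nakamura2026} for a selective test of one node in a tree.

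\section{Stopping Rules and Dependent $p$-Values}\label{sec:stop}

For $\alpha\in(0,1)$, the ForwardStop rule is
\[
\hk=\max\Big\{k\leq d:\ \sum_{i=1}^kh(p_i)\leq\alpha k\Big\},\qquad h(p)=-\log(1-p).
\]
It satisfies $\FDR\leq\alpha$ whenever $p_{1:d}$ is independent on nulls (\citealp{gsell2016}; \citealp[Proposition~2]{fithian2015}). We first ask what is left of this guarantee if we simply drop adaptedness.

\begin{theorem}\label{thm:logd}
Suppose each $p_k$ is super-uniform given $M_{0:k-1}$ whenever $H_k$ is true. Then ForwardStop satisfies
\[
\FDR\leq\alpha(\log d+7.1).
\]
Conversely, for every $\alpha$ and $d$ there is a problem with a fixed path, complete sufficient statistics and exact $p$-values in which
\[
\FDR\geq\min\Big\{1-\alpha,\ \frac{\alpha\log d}{1+\alpha+2\alpha\log(1/\alpha)}\Big\}.
\]
Hence the worst-case FDR is $(1+o(1))\min(1,\alpha\log d)$ as $\alpha\to0$ and $d\to\infty$ at any relative rate.
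\end{theorem}

\begin{proof}
Let $c_i=\exp(-\int_{i-1}^i\log t\,dt)$. Then $c_1=e$, and $c_i\leq\int_{i-1}^idt/t$ for $i\geq2$ by Jensen's inequality. So
\[
\prod_{i\leq v}c_i=(e/v)^v,\qquad \sum_{i\leq d}c_i\leq e+\log d.
\]
Condition on $k_0=s<d$, and put $x_i=h(p_{s+i})/\alpha$. Each $x_i$ is stochastically larger than an exponential variable with rate $\alpha$. Therefore
\begin{equation}\label{eq:integral}
\E f(x_i)\leq\alpha\int_0^\infty f(x)\,dx\quad\text{for every nonincreasing }f\geq0.
\end{equation}
If $\hk=s+v$ with $v\geq1$, then $\sum_{i\leq v}x_i\leq s+v$ and the false discovery proportion is $v/(s+v)$. We bound this proportion in two cases.

Suppose $v>s$. Set $a_i=e^2/(2s)$ for $i\leq s$ and $a_i=c_i$ for $i>s$, so that $\prod_{i\leq v}a_i=(e/2)^s(e/v)^v$. By the arithmetic-geometric mean inequality,
\[
\sum_{i\leq v}a_ie^{-x_i}\ \geq\ v\,(e/2)^{s/v}(e/v)\,e^{-1-s/v}\ =\ 2^{-s/v}\ \geq\ \frac{v}{s+v}.
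\]

Suppose instead $v\leq s$. Set $r=v/s$ and $b_i=sc_i+e/4$. The geometric mean is superadditive, so that of $b_{1:v}$ is at least $es/v+e/4$, while that of $x_{1:v}$ is at most $(s+v)/v$. Thus
\[
\frac1s\sum_{i\leq v}\log_+\frac{b_i}{x_i}\ \geq\ r\log\frac{e(1+r/4)}{1+r}\ \geq\ \frac{r}{1+r}\ =\ \frac{v}{s+v}.
\]
The second inequality holds because the convex function $(1+r)e^{1/(1+r)}$ is at most $e(1+r/4)$ at $r=0$ and at $r=1$.

In both cases the false discovery proportion is at most
\[
\sum_{i\leq d-s}a_ie^{-x_i}+\frac1s\sum_{i\leq\min(s,d-s)}\log_+(b_i/x_i),
\]
where the second term is absent if $s=0$. By \eqref{eq:integral}, the expectation is at most $\alpha(e^2/2+e/4+\sum_{i\leq d}c_i)\leq\alpha(\log d+7.1)$.

For the converse, let $Y\sim\cN(\mu,I_d)$, let $M_k$ specify $\mu_{k+1}=\cdots=\mu_d=0$, and put $V=\Phi(Y_d)$. Define
\[
\beta=\frac{\alpha}{1+\alpha+2\alpha\log(1/\alpha)},\qquad t_k=\beta\sum_{j\leq k}\frac1j,\qquad p_i=(V-t_{i-1})\bmod1.
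\]
Each $p_i$ is exact. Take $\mu=0$, suppose $V\leq\min(1-\alpha,t_d)$, and choose $k$ with $t_{k-1}<V\leq t_k$. For $i\leq k$ we have $p_i\leq\min(1-\alpha,\,t_k-t_{i-1})$. Exchanging the order of summation gives
\[
\sum_{i\leq k}(t_k-t_{i-1})=\beta k,\qquad \sum_{i\leq k}(t_k-t_{i-1})^2=\beta^2\sum_{j,l\leq k}\frac1{\max(j,l)}\leq2\beta^2k.
\]
Comparing power series, $h(p)\leq p+p^2(1/2+h(p))$. Hence
\[
\frac1k\sum_{i\leq k}h(p_i)\leq\beta+\beta^2\big(1+2\log(1/\alpha)\big)\leq\alpha.
\]
So $\FDR=\P(\hk\geq1)\geq\min(1-\alpha,t_d)$, and $t_d\geq\beta\log d$.
\end{proof}

One might hope that the $p$-values used in practice are better behaved. Indeed, \citet{fithian2015} observed FDR control with saturated-model $p$-values in their simulation, although their theory did not cover it. The next result shows that no such guarantee holds in general.

\begin{theorem}\label{thm:fail}
For all $\alpha,\gamma\in(0,1)$ there are a design $X$ and a number of steps $d$ such that, when $\mu=0$, ForwardStop applied to the forward stepwise $p$-values \eqref{eq:sat} has $\FDR\geq1-\gamma$. The same holds for the two-sided $p$-values $2\min(q_k,1-q_k)$.
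\end{theorem}

The proof is in the appendix. It uses a large, highly collinear design whose first step confines $Y$ to an intersection of thin slabs. Long runs of later $p$-values then all measure the position of $Y$ in the same slab.

\section{Exact Conditions for Independent $p$-Values}\label{sec:indep}

We now isolate the property of the digit sweep that removes this dependence, and then show that the same property can be arranged for any conditional test.

\subsection{One Step of the Digit Sweep}\label{sec:digitstep}

Apply step $k$ of the digit sweep to $Y$, and suppose $H_k$ is true. Let $C_k$ consist of $Y-Z_k\eta_k$ and the signed path through step $k$. Because $\eta_k'\mu=0$, the law of $Z_k$ given $C_k$ is $\cN(0,\sigma^2)$ truncated to $[a,b]$, so $q$ is uniform given $C_k$. Its digit $\lfloor Bq\rfloor$ and its remainder $Bq-\lfloor Bq\rfloor$ are therefore independent given $C_k$, and each is uniform on its range.

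It follows that $p_k$ is uniform and independent of $(C_k,\tZ_k)$, and that $(C_k,\tZ_k)$ has the same law as $(C_k,Z_k)$. The step thus returns a data set that has the original distribution and carries no information about the $p$-value just reported. (The step is undefined on a Lebesgue-null set. Since it preserves $\cN(0,\sigma^2I_n)$, the sweep almost surely avoids this set under every $\mu$.)

\subsection{General Case}

\begin{definition}
An \emph{erasing step} for $H_k$ is a Markov kernel that takes $y$ to a pair $(P,\tY)$ and satisfies, for all $m=(m_0,\ldots,m_{k-1})$ and $F\in m_{k-1}$,
\[
Y\sim F_m\quad\Longrightarrow\quad(P,\tY)\sim\Unif[0,1]\otimes F_m.
\]
Given erasing steps for $H_1,\ldots,H_d$, their \emph{sweep} sets $Y^{(d)}=Y$. Then for $k=d,\ldots,1$ it applies step $k$ to $Y^{(k)}$, with fresh randomness, to obtain $(p_k,Y^{(k-1)})$.
\end{definition}

The definition places a condition on each step separately, and none on how the steps relate to each other. We have just seen that the digit step is erasing.

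Every conditional test $q_k$ also gives an erasing step, which we call its \emph{resampling step}: report $P=q_k(y)$, and draw $\tY$ from the null law of $Y$ given $C_k=C_k(y)$. Under $F_m$ we have $\tY\sim F_m$. Moreover, given $C_k$, the variable $P$ is uniform and independent of $\tY$, so the same holds unconditionally. If the chosen version of the conditional law is not concentrated on $\{C_k=C_k(y)\}$, which is a null event under $H_k$, we put $\tY=y$. Thus the resampling step always preserves $C_k$.

\begin{lemma}\label{lem:sweep}
In any sweep, let $m=(m_0,\ldots,m_k)$ and $F\in m_k$. Given $Y\in A_m$,
\[
\big(Y^{(k)},p_{k+1},\ldots,p_d\big)\sim F_m\otimes\Unif[0,1]^{d-k}.
\]
\end{lemma}

\begin{proof}
We use downward induction on $k$, the case $k=d$ being trivial. Assume the claim for $k$, and let $m=(m_0,\ldots,m_{k-1})$ with $F\in m_{k-1}$. The set $A_m$ is the disjoint union of the sets $A_{(m,m_k)}$. Since the models are nested, $F\in m_k$ for each of these, so the claim applies to all of them. Averaging over $m_k$ shows that, given $Y\in A_m$,
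\[
\big(Y^{(k)},p_{k+1:d}\big)\sim F_m\otimes\Unif[0,1]^{d-k}.
\]
Step $k$ uses only $Y^{(k)}$ and fresh randomness. So $(p_k,Y^{(k-1)})$ is independent of $p_{k+1:d}$, and it has law $\Unif[0,1]\otimes F_m$ because the step is erasing.
\end{proof}

The order matters here. A step that tests a false null may distort the data, but in a backward pass all true nulls have been tested before this can happen. We can now state our main result.

\begin{theorem}[Construction and Characterization of Independent $p$-Values]\label{thm:main}
Let the path algorithm be arbitrary.
\begin{enumerate}[(i)]
\item The output of every sweep is pathwise independent, and hence independent on nulls.
\item Let $q_{1:d}$ be any conditional tests, and let $p_{1:d}$ be the output of the sweep of their resampling steps. Then $p_k$ and $q_k$ have the same law given $M_{0:k}$, on the event $\{k\geq k_0\}$. If $C_k=(M_{0:k-1},U_{k-1})$ for all $k$ and $q_{1:d}$ is adapted, then $p_{1:d}=q_{1:d}$.
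\item Suppose each $U(\cdot\,;M)$ is boundedly complete. For any sequence $p_{1:d}(Y)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $p_{1:d}$ is pathwise independent;
\item whenever $H_k$ is true, $p_k$ is uniform given $\sF_{k-1}$ and $p_{1:k-1}$;
\item $p_{1:d}$ is almost surely equal to the output of a sweep.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The values $p_{1:k}$ are computed from $Y^{(k)}$ and fresh randomness, so the claim follows from Lemma~\ref{lem:sweep}.

(ii) Let $m=(m_0,\ldots,m_k)$ and $F\in m_k$. Given $Y\in A_m$, Lemma~\ref{lem:sweep} shows that $Y^{(k)}$ and $Y$ have the same law. Hence so do $p_k=q_k(Y^{(k)})$ and $q_k(Y)$. In the adapted case, each step $j>k$ preserves $(M_{0:j-1},U_{j-1})$, and therefore preserves $(M_{0:k},U_k)$ and the value of $q_k$.

(iii) Part (i) shows that (c) implies (a). Assume (a), and fix $m=(m_0,\ldots,m_{k-1})$, a number $t\in[0,1]$, and a bounded measurable function $\phi$. The bounded function
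\[
g(Y)=1_{A_m}(Y)\,\phi(p_{1:k-1})\,\big(1\{p_k\leq t\}-t\big)
\]
has mean zero under every $F\in m_{k-1}$. By sufficiency, $\E[g\mid U(Y;m_{k-1})]$ does not depend on $F$, and by bounded completeness it vanishes almost surely. So $g$ is orthogonal to every bounded function of $U(Y;m_{k-1})$. As $m$, $t$ and $\phi$ were arbitrary, (b) follows.

Finally, (b) says that $p_k$ is a conditional test with conditioning statistic
\[
C_k=(M_{0:k-1},\,U_{k-1},\,p_{1:k-1}).
\]
In the sweep of the corresponding resampling steps, each step $j>k$ preserves the value of the function $p_k$. Hence $p_k(Y^{(k)})=p_k(Y)$, which proves (c).
\end{proof}

Theorem~4 of \citet{fithian2015} is the case in which the sweep leaves the $p$-values unchanged. Completeness and the SSP make their $p$-values conditional tests with $C_k=(M_{0:k-1},U_{k-1})$, and then (i) and (ii) give their conclusion. The implication from (b) to (a) can also be obtained from their Proposition~3, by enlarging the filtration.

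In regression, the characterization applies to independence on nulls itself.

\begin{corollary}
Consider Gaussian linear regression, with $\sigma$ known or unknown. Suppose the path starts from a fixed model, adds one dimension at each step, and satisfies the SSP. Then $p_{1:d}$ is independent on nulls if and only if conditions (a)--(c) hold.
\end{corollary}

\begin{proof}
It suffices to derive (b) from independence on nulls. Identify models with subspaces of mean vectors, and fix a possible value $M$ of $M_{k-1}$. The vectors $\mu\in M$ that lie in no other candidate subspace of equal or smaller dimension form a nonempty open subset of $M$. For these $\mu$ we have $\{k_0=k-1\}=\{M_{k-1}=M\}$, and $U(\cdot\,;M)$ is still complete for this subfamily. The argument for (b) above, with $\{M_{k-1}=M\}$ in place of $A_m$, shows that $p_k$ is uniform given $(M_{k-1},U_{k-1},p_{1:k-1})$. By the SSP, this is (b).
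\end{proof}

\subsection{The Price of Independence}

Theorem~\ref{thm:main}(ii) includes the step $k=k_0$, so the test of the last false null keeps its full power. Ideally we would keep the power of every test. This is impossible in general, even at step $k_0-1$.

\begin{proposition}\label{prop:price}
Let $Y\sim\cN(\mu,I_2)$, with the fixed path $\{\mu=0\}\subset\{\mu_2=0\}\subset\R^2$, and let $q_1=q_2=\bPhi(Y_2)$. At $\mu=(0,1)$, where $k_0=2$, no sequence that is independent on nulls satisfies $\P(p_k\leq\alpha)\geq\P(q_k\leq\alpha)$ for both $k=1$ and $k=2$.
\end{proposition}

\begin{proof}
Each event $\{p_k\leq\alpha\}$ is a level-$\alpha$ test of $\mu=0$. By uniqueness in the Neyman--Pearson lemma, both would equal $\{\bPhi(Y_2)\leq\alpha\}$ almost surely. Under $\mu=0$ their intersection would then have probability $\alpha$, whereas independence requires $\alpha^2$.
\end{proof}

\section{Power in Regression}\label{sec:power}

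By Proposition~\ref{prop:price}, any guarantee of power at the early steps must use the structure of the problem. Throughout this section we consider forward stepwise regression with known $\sigma$.

\subsection{Consistency of the Digit Sweep}

When the evidence at a step is strong, removing one digit of $q$ moves $Y$ by only $O(\sigma^2)$, which is small compared to the noise. This gives consistency with no condition on the design.

\begin{theorem}\label{thm:power}
Fix any design $X$ and any $\mu\in\col(X)$. Let $d=\textnormal{rank}(X)$, and choose $B$ with $h(1/B)\leq\alpha$. There is a constant $C=C(X,\mu,B)$ such that, for all $\sigma>0$, ForwardStop applied to the digit sweep satisfies
\[
\FDR\leq\alpha\qquad\text{and}\qquad\P(\hk<k_0)\leq C\sigma.
\]
\end{theorem}

\begin{proof}
The FDR bound follows from Section~\ref{sec:digitstep} and Theorem~\ref{thm:main}(i). For the second bound we may assume $\mu\neq0$. Given $y$, let $s=k_0(y)\leq d$ and $t_k=2\sigma^2(\log B)/Z_k(y)$. Call $y$ \emph{stable} if the box
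\[
\Big\{y-\sum_{k\leq s}\tau_k\eta_k:\ 0\leq\tau_k\leq t_k\Big\}
\]
lies in the interior of the set of responses that share the signed path of $y$ through step $s$.

Suppose $Y^{(s)}=y$ is stable, with $s=k_0(y)$. We claim that each step $k=s,\ldots,1$ reports $p_k\leq1/B$ and decreases $Z_k$ by an amount in $[0,t_k]$. Assume this for steps $s,\ldots,k+1$. Then $Y^{(k)}$ lies in the box and has the same $Z_k$ as $y$, so stability gives $0\leq a<Z_k-t_k$. For $t\geq0$,
\[
\bPhi(z-t)=\int_z^\infty e^{tx-t^2/2}\,d\Phi(x)\geq e^{tz-t^2/2}\,\bPhi(z).
\]
Since $t_k<Z_k$, this yields $\bPhi((Z_k-t_k)/\sigma)\geq B\,\bPhi(Z_k/\sigma)$. Therefore
\[
Bq=BG(Z_k)\leq G(Z_k-t_k)<1.
\]
So the digit is zero and $\tZ_k=G^{-1}(Bq)\in[Z_k-t_k,Z_k]$, proving the claim. In particular $\hk\geq s$. By Lemma~\ref{lem:sweep}, $Y^{(s)}$ and $Y$ have the same law given $k_0(Y)=s$. Summing over $s$,
\[
\P(\hk<k_0)\leq\P(Y\text{ is not stable}).
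\]

Let $c$ be the minimum of $\max_j|x_{j,E}'\mu|$ over all $E$ with $\mu\notin\col(X_E)$. Then $c>0$ because $\mu\in\col(X)$, and $Z_k\geq c-\|Y-\mu\|$ for all $k\leq k_0$. By Markov's inequality, $\|Y-\mu\|\leq c/2$ except with probability $2\sigma\sqrt n/c$. In that case the box lies within distance $\rho=4\sqrt d\,\sigma^2(\log B)/c$ of $Y$. The signed path is locally constant off a finite set of hyperplanes determined by $X$, and $Y$ falls within distance $\rho$ of any one hyperplane with probability at most $\rho/\sigma$. A union bound completes the proof.
\end{proof}

\subsection{Comparison with Adapted Tests}

We next show that no adapted sequence can match Theorem~\ref{thm:power}, however its test statistics are chosen. We also show that the rate $\sigma$ cannot be improved, even if we give up independence.

\begin{theorem}\label{thm:lower}
Let $e_1,e_2,\ldots$ be the coordinate vectors, let $d=n$, and let $\hk$ be ForwardStop.
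\begin{enumerate}[(i)]
\item Let $n=5$ and $\mu=(30,20,11,11,-2)$, and let $X$ have columns
\[
e_1,\quad e_2,\quad 2e_1+2e_2-e_3,\quad 2e_1+2e_2-e_4,\quad e_3+e_4+e_5.
\]
For any adapted sequence of exact selective $p$-values, possibly depending on $\sigma$,
\[
\liminf_{\sigma\to0}\ \P(\hk<k_0)\geq e^{-5\alpha}/\sqrt{33}.
\]
\item Let $n=3$ and $\mu=(30,20,10)$, and let $X$ have columns $e_1$, $e_2$ and $2e_1+2e_2-e_3$. For any exact selective $p$-values, possibly depending on $\sigma$,
\[
\liminf_{\sigma\to0}\ \sigma^{-1}\,\P(\hk<k_0)>0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t=1-e^{-d\alpha}$. In both designs, if the path begins with variables $1,2$ and $p_3>t$, then $h(p_3)>d\alpha$ and so $\hk\leq2<k_0$.

Write $(Y_1,Y_2)=(30,20)+\sigma(g_1,g_2)$, and put
\[
g=2g_2-g_1\sim\cN(0,5),\qquad \ell=2Y_2-Y_1=10+\sigma g.
\]
Let $Q$ be the null law of $(Y_3,\ldots,Y_n)$ given $(Y_1,Y_2)$ and the event that the path begins with $1,2$. This is $\cN(0,\sigma^2I)$ restricted to that event. Forward stepwise satisfies the SSP, so by completeness $Q(p_3>t)=1-t$ for almost every $(g_1,g_2)$. Variable 1 can beat variable 3 at the first step only if $(2Y_1+2Y_2-Y_3)/3\leq Y_1$, that is, only if $Y_3\geq\ell$. In design (i) we likewise need $Y_4\geq\ell$.

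(i) At $y=\mu$, the scores of the inactive variables at the first three steps are
\[
\Big(30,\,20,\,\tfrac{89}3,\,\tfrac{89}3,\,\tfrac{20}{\sqrt3}\Big),\qquad
\Big(20,\,\tfrac{29}{\sqrt5},\,\tfrac{29}{\sqrt5},\,\tfrac{20}{\sqrt3}\Big),\qquad
\Big(11,\,11,\,\tfrac{20}{\sqrt3}\Big).
\]
So under $\mu$ the path begins with $1,2,5$ with probability tending to one. On this event, adaptedness makes $p_3$ a function $\psi_\sigma(g_1,g_2,W)$, where
\[
W=(Y_3+Y_4+Y_5-2\ell)/\sigma.
\]

Fix $(g_1,g_2)$ and let $\sigma\to0$ along a sequence. Near the point $y^\circ=(30,20,10,10,0)$, the only constraints for the path to begin with $1,2$ are $Y_3,Y_4\geq\ell$, and the third variable to enter is 5. If we condition $\cN(0,\sigma^2I_3)$ on these two constraints alone, then $Y_3-\ell$ and $Y_4-\ell$ are $O_P(\sigma^2)$, and $Y_5\sim\cN(0,\sigma^2)$ independently. In particular $Y$ converges to $y^\circ$, so this law is within $o(1)$ of $Q$ in total variation. Thus under $Q$, variable 5 enters third with probability tending to one, and $W$ converges to $\cN(0,1)$ in total variation. For almost every $(g_1,g_2)$, the set $\{w:\psi_\sigma(g_1,g_2,w)>t\}$ therefore has $\cN(0,1)$-measure tending to $1-t$.

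Under $\mu$, the law of $W$ given $(g_1,g_2)$ is $\cN(-2g,3)$. Its density relative to $\cN(0,1)$ is
\[
3^{-1/2}\exp\big\{w^2/2-(w+2g)^2/6\big\}\ \geq\ 3^{-1/2}e^{-g^2}.
\]
By Fatou's lemma, $\liminf\P(\hk<k_0)\geq(1-t)\,3^{-1/2}\,\E e^{-g^2}=(1-t)/\sqrt{33}$.

(ii) Restrict to $|g_1|,|g_2|\leq1$ and small $\sigma$. Then $Q$ is $\cN(0,\sigma^2)$ truncated to $[\ell,(2+\sqrt5)Y_2]$. There is a constant $K$ such that the density of $Q$ is at most $K/\sigma^2$ and the interval $I=[\ell,\ell+K\sigma^2]$ has $Q(I)\geq1-(1-t)/2$. Hence $Q(p_3>t,\,Y_3\in I)\geq(1-t)/2$. Under $\mu$, the density of $Y_3$ on $I$ is at least a constant times $1/\sigma$, and so at least a constant times $\sigma$ times the density of $Q$. Averaging over $(g_1,g_2)$ gives the result.
\end{proof}

In design (i), the first selection forces $Y_3$ and $Y_4$ to be large even under the null, and the one statistic an adapted test may inspect takes the value that the null predicts. The evidence against the null lies in the rest of the residual. If we change $\mu_5$ to $-2.5$, then $Z_3$ converges to $19.5/\sqrt3$ under $\mu$ and to $20/\sqrt3$ under $Q$. The max-$z$ $p$-value for this false null then tends to one.

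\subsection{Orthonormal Designs}

For orthonormal designs, independence costs the saturated-model test nothing at any step.

\begin{proposition}\label{prop:orth}
Suppose $X'X=I_p$, and let $p_{1:d}$ be the output of the sweep of the resampling steps for \eqref{eq:sat}. For all $\mu$, $\sigma$ and $k$, the $p$-value $p_k$ is stochastically no larger than $q_k$.
\end{proposition}

\begin{proof}
Condition on the ordering of all $p$ values $|X_j'Y|$, which are $Z_1>\cdots>Z_p$. Put $u_k=2\bPhi(Z_k/\sigma)$, with $u_0=0$ and $u_{p+1}=1$. The likelihood ratio of a folded normal against its central version is nondecreasing. So on the ordered simplex, the density of $u_{1:p}$ is a product of nonincreasing functions of the coordinates.

Let $\tilde u_k$ be the resampled value of $u_k$, with $\tilde u_{d+1}=u_{d+1}$. For independent uniforms $V_k$,
\[
q_k=\frac{u_k-u_{k-1}}{u_{k+1}-u_{k-1}},\qquad
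p_k=\frac{u_k-u_{k-1}}{\tilde u_{k+1}-u_{k-1}},\qquad
\tilde u_k=u_{k-1}+V_k(\tilde u_{k+1}-u_{k-1}).
\]
It suffices to show $\tilde u_{k+1}\succeq u_{k+1}$ given $u_{1:k}$, where $\succeq$ denotes stochastic order. This is trivial for $k=d$. If it holds for $k$, then given $u_{1:k-1}$,
\[
\tilde u_k\ \succeq\ u_{k-1}+V_k(u_{k+1}-u_{k-1})\ \succeq\ u_k.
\]
The last relation holds because, given $u_{1:k-1}$ and $u_{k+1}$, the density of $u_k$ is nonincreasing on $[u_{k-1},u_{k+1}]$.
\end{proof}

\section{Computation}\label{sec:comp}

\subsection{Closed-Form Sweeps}

The digit sweep needs only $O(dp)$ operations beyond the forward pass. Given $X_{E_{k-1}}'y$, the first $k-1$ selections impose one upper and one lower bound on each remaining coordinate of $X'y$ \citep[Theorem~8]{fithian2015}. Steps $d,\ldots,k$ of the sweep leave $X_{E_{k-1}}'y$ unchanged, so we can reuse the bounds found in the forward pass. The $k$th selection adds $O(p)$ comparisons. If the vectors $X'\eta_k$ are stored, then finding $[a,b]$ and updating $X'y$ take $O(p)$ operations per step.

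The argument of Section~\ref{sec:digitstep} also applies to any other path that adds one dimension at a time, including the ever-active lasso path, with $[a,b]$ replaced by the part of the line that lies in the selection event. If $\sigma$ is unknown and $k<n$, we can let $C_k$ consist of the signed path through step $k$, $X_{E_{k-1}}'Y$, $\|Y\|^2$, and the direction of the residual of $Y$ on $X_{E_k}$. This gives a truncated $t$-test, as in the truncated $F$-tests of \citet{loftus2015}. Its resampling step is again a one-dimensional draw.

\subsection{Markov Chain Tests}

Selected-model tests are often computed from a Markov chain started at $Y$. After finitely many iterations the chain may remember its starting point, so the computed $p$-values need not be adapted. The sweep gives exact independence however poorly the chain mixes.

Let $R_k$ be a Markov kernel that is reversible with respect to $F_m$, for all $m=(m_0,\ldots,m_{k-1})$ and $F\in m_{k-1}$. An example is any fixed number of hit-and-run or Metropolis updates for the null law given $\sF_{k-1}$. Let $T_k$ be any statistic and $N\geq1$. Starting from $y_0=y$, the parallel method of \citet{besag1989} draws a \emph{hub} $\tY\sim R_k(y_0,\cdot)$, and then draws $y_1,\ldots,y_N$ independently from $R_k(\tY,\cdot)$. With an independent uniform $\xi$ and indices $0\leq i\leq N$, it reports
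\[
P=\frac{\#\{i:T_k(y_i)>T_k(y_0)\}+\xi\,\#\{i:T_k(y_i)=T_k(y_0)\}}{N+1}.
\]

\begin{corollary}
Run these tests in the order $k=d,\ldots,1$, starting the first from $Y$ and each later one from the hub of the test before it. The resulting $p$-values are pathwise independent.
\end{corollary}

\begin{proof}
Suppose $y_0\sim F_m$ with $F\in m_{k-1}$. By reversibility, $\tY\sim F_m$ and $y_0,\ldots,y_N$ are i.i.d.\ given $\tY$. So $P$ is uniform given $\tY$, the step is erasing, and Theorem~\ref{thm:main}(i) applies.
\end{proof}

If each $R_k$ preserves $(M_{0:k-1},U_{k-1})$ and each $T_k$ is $\sF_k$-measurable, then the sweep does not alter the observed test statistics. We thereby obtain exact finite-run versions of the max-$t$, next-entry, decision tree and changepoint tests of \citet{fithian2015}.

It is not enough to start every Besag--Clifford test from $Y$. If $R_k$ resamples $Z_k$ along $\eta_k$ and $T_k=Z_k$, those $p$-values converge to \eqref{eq:sat} as $N\to\infty$, and the example in Theorem~\ref{thm:fail} applies to them.

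\section{Discussion}

The choice of a test for each model can be separated from the task of making the tests independent. The analyst may use any conditional tests, and a backward pass supplies independence. This freedom matters statistically as well as computationally, since Theorems~\ref{thm:power} and~\ref{thm:lower} show that adaptedness can rule out consistency.

The sweep has some limitations. Its $p$-values are randomized, although in the digit sweep the randomness affects each one by at most $1/B$. They test whether $M_{k-1}$ is correct, and unlike \eqref{eq:sat} they need not be valid for the weaker null that the $k$th variable brings no improvement. The number of steps $d$ must be chosen before the backward pass. Finally, at steps before $k_0$ our power guarantees are Theorem~\ref{thm:power}, whose constant depends on $X$ and $\mu$, and Proposition~\ref{prop:orth}. We have not compared the methods by simulation, and we do not claim that the digit sweep dominates the max-$z$ test at moderate signal strengths. The best choice of erasing step in that regime remains open.

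\appendix

\section{Proof of Theorem~\ref{thm:fail}}

Throughout, $\mu=0$ and $\sigma=1$. We first show that the saturated-model $p$-values can be made nearly constant on any prescribed blocks of steps.

\begin{lemma}\label{lem:blocks}
Partition $\{1,\ldots,N\}$ into consecutive blocks $I_1,\ldots,I_L$, and let $l(k)$ be the index of the block containing $k$. There is a sequence of designs along which $(q_2,\ldots,q_{N+1})$ converges in law to $(V_{l(1)},\ldots,V_{l(N)})$, where $V_1,\ldots,V_L$ are i.i.d.\ uniform.
\end{lemma}

\begin{proof}
Write the response as $y=(y_A,w)$, with $y_A\in\R^D$, $D\geq2$, and $w=(w_0,\ldots,w_N)$. Let $z_1>\cdots>z_N$ be the ordered values of $|w_1|,\ldots,|w_N|$, and set $z_{N+1}=0$. For $\tau\in(0,1)$, define
\[
S_l=\sum_{k\in I_l}z_k,\qquad r=\tau|w_0|,\qquad f_l=S_l/r-\lfloor S_l/r\rfloor,\qquad J=\lceil\tau^{-2}\rceil.
\]
Call $y$ \emph{good} if $r>0$ and, for all $k$ and $l$,
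\[
\|y_A\|>z_1+r,\qquad z_k-z_{k+1}>r,\qquad S_l/r<J,\qquad f_l\neq0.
\]
As $\tau\to0$ and $D\to\infty$, the response is good with probability tending to one. Also, the vector $(S_l/|w_0|)_{l\leq L}$ has a density, so $(f_1,\ldots,f_L)$ converges in law to i.i.d.\ uniforms by the Riemann--Lebesgue lemma.

For fixed $\tau$ and $D$, we construct designs indexed by $\delta\to0$ with the following property.

\medskip
\noindent$(*)$ On the good event, $Z_{k+1}\to z_k$ for each $k\leq N$. Moreover, the interval of $t$ for which $y+t\eta_{k+1}$ has the same signed path as $y$ through step $k+1$ has endpoints converging in probability to $-rf_{l(k)}$ and $r(1-f_{l(k)})$.
\medskip

Given $(*)$, and writing $f=f_{l(k)}$, on the good event $q_{k+1}$ converges in probability to
\[
\frac{\Phi(z_k+r(1-f))-\Phi(z_k)}{\Phi(z_k+r(1-f))-\Phi(z_k-rf)}.
\]
This equals $1-f+o_P(1)$ as $\tau\to0$, so a diagonal sequence proves the lemma. It remains to establish $(*)$.

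\emph{Labels.} For $\nu\in\{0,\ldots,J\}^L$, define $v(\nu)\in\R^{N+1}$ by
\[
v(\nu)_0=1+\tau LJ^2-\tau\sum_l\frac{\nu_l(\nu_l+1)}2,\qquad
v(\nu)_k=(L+1-l)(J+1)+\nu_l\quad(k\in I_l).
\]
These coordinates are positive, and they strictly decrease from one block to the next. Let $\cV$ be the finite set obtained from the vectors $v(\nu)$ by permuting coordinates $1,\ldots,N$ and changing any signs. We call its elements \emph{labels}.

By the rearrangement inequality, a maximizer of $v'w$ over $\cV$ has the signs of $w$ and assigns coordinates to blocks by rank. Its value is then a constant plus
\[
\sum_l\big\{\nu_lS_l-r\nu_l(\nu_l+1)/2\big\}.
\]
For good $y$ the maximizer $\hat v$ is therefore unique, with $\nu_l=\lfloor S_l/r\rfloor\in\{1,\ldots,J-1\}$. Now change $z_k$ to $z_k+t$ with $|t|\leq r$, which preserves signs and ranks. Then $\hat v$ remains the unique maximizer for $t\in(-rf,\,r(1-f))$, and is not a maximizer for $t$ outside the closure of that interval.

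\emph{The design.} Choose a finite family of pairs $(a_i,v_i)$, closed under negation, with $a_i\in\R^D$ a unit vector and $v_i\in\cV$. We require that $\|a_i-a_j\|\geq c\delta$ for $i\neq j$, where $c>0$ depends only on $|\cV|$, and that for each $v\in\cV$ the set $\{a_i:v_i=v\}$ be a $\delta$-net of the sphere. To obtain such a family, take a maximal symmetric $\delta/2$-separated subset of the sphere. Replace each point, symmetrically, by $|\cV|$ equally spaced points on an arc of length $\delta/8$ starting at that point, one for each label.

Put $\epsilon=\delta^{3/2}$, so that $\delta^2\ll\epsilon\ll\delta$. The columns of the design are the vectors $x_i=(a_i,\epsilon v_i)$, one from each opposite pair, together with the coordinate vectors $e_1,\ldots,e_N$ of $w_1,\ldots,w_N$. Below we fix a good $y$. Constants in $O(\cdot)$ may depend on $y$, $\tau$ and $D$.

\emph{The first step.} Among the signed columns with label $v$, the best is the one that maximizes $a_i'y_A$, and its score is
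\begin{equation}\label{eq:score}
\|y_A\|+\epsilon\,v'w+O(\delta^2).
\end{equation}
Since $\|y_A\|>z_1$, for small $\delta$ the first step selects a signed column $x=(a,\epsilon\hat v)$. Here $a$ is the best point in the net labeled $\hat v$, so $\|y_A-(a'y_A)a\|=O(\delta)$.

\emph{The later steps.} Suppose the active set consists of $x$ and some of the $e_j$. For $x_i\neq\pm x$, let $b=a_i-(a_i'a)a$, so that $\|b\|\geq c\delta/2$. We have $x_i-(a_i'a)x=(b,0)+O(\epsilon)$, and $(b,0)$ is orthogonal to every active column. The normalized residual of $x_i$ is thus $(b/\|b\|,0)+O(\epsilon/\delta)$. Since $b\perp a$, its score is $O(\delta^{1/2})$, uniformly in $i$.

The normalized residual of an inactive $e_j$ is $e_j+O(\epsilon)$, and its component in $\R^D$ is a multiple of $a$. Hence, for small $\delta$, steps $2,\ldots,N+1$ select the $e_j$ in decreasing order of $|w_j|$, with the signs of the $w_j$. In particular $Z_{k+1}\to z_k$.

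\emph{Moving along $\eta_{k+1}$.} Fix $|t|\leq r$. Replacing $y$ by $y+t\eta_{k+1}$ changes $z_k$ to $z_k+t$, up to an $O(\epsilon)$ error in $w$, and adds an $O(\epsilon)$ multiple of $a$ to $y_A$. If the first step is unchanged, then the analysis of the later steps shows that they are unchanged too. By \eqref{eq:score}, for small $\delta$ the first step keeps the label $\hat v$ if $t\in(-rf,\,r(1-f))$, and loses it if $t$ is outside the closure of this interval. It remains to check that $a$ is still the best point with label $\hat v$.

The point $a$ is best in its net exactly when $a'y_A>0$ and
\[
\zeta=y_A/(a'y_A)-a
\]
lies in a certain convex neighborhood $\Gamma_a$ of the origin in $a^\perp$. Adding an $O(\epsilon)$ multiple of $a$ to $y_A$ multiplies $\zeta$ by $1+O(\epsilon)$. Since $\epsilon\ll\delta$, for small $\delta$ the point $a$ remains strictly best provided $\zeta\in(1-\delta)\Gamma_a$.

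Given $w$, the net is fixed and $y_A$ is standard Gaussian. For each $a$, on $\{a'y_A>0\}$ the density of $\zeta$ is proportional to $(1+\|\zeta\|^2)^{-D/2}$, which decreases along rays. So $(1-\delta)\Gamma_a$ carries at least a fraction $(1-\delta)^{D-1}$ of the mass of $\Gamma_a$. Summing over $a$, the proviso holds with probability at least $(1-\delta)^{D-1}$, which tends to one. This proves $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Choose $L$ with $e^{-L\alpha/2}\leq\gamma/3$. Choose integers $1=d_0<d_1<\cdots<d_L=d$ growing fast enough that
\[
\sum_{l=1}^L\frac{2d_{l-1}}{\alpha d_l}\leq\frac\gamma3.
\]
Apply Lemma~\ref{lem:blocks} with $N=d-1$ and with block $l$ corresponding to steps $d_{l-1}+1,\ldots,d_l$. The variables $h(V_l)$ are independent standard exponentials, so $\min_lh(V_l)<\alpha/2$ with probability at least $1-\gamma/3$. By the portmanteau theorem, there is a design for which, with probability at least $1-2\gamma/3$, some block has $h(q_i)<\alpha/2$ at all of its steps.

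Every $q_i$ is uniform, so $\E h(q_i)=1$. By Markov's inequality and a union bound, with probability at least $1-\gamma/3$,
\[
\sum_{i\leq d_{l-1}}h(q_i)\leq\alpha d_l/2\quad\text{for all }l.
\]
When both events occur, $\sum_{i\leq d_l}h(q_i)<\alpha d_l$ for some $l$, and so $\hk\geq1$. Since $k_0=0$, we conclude that $\FDR=\P(\hk\geq1)\geq1-\gamma$. The map $q\mapsto2\min(q,1-q)$ is continuous and preserves the uniform law, so the same argument applies to the two-sided $p$-values.
\end{proof}

\end{document}
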